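\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Virtual cobordisms and classical links]{Virtual cobordisms and \\ slice surfaces for classical links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that classical links can bound simpler surfaces in the virtual category than in the four-ball. For every $k$ we construct a classical link that virtually bounds disjoint annuli, although every locally flat surface it bounds in $B^4$ has Euler characteristic at most $-k$. This answers the link version of a question of Dye, Kaestner and Kauffman.

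We also construct classical knots with virtual ribbon genus at most one and arbitrarily large ribbon genus. Hence either some classical knot has virtual slice genus smaller than its slice genus, or some classical knot has slice genus smaller than its ribbon genus. The surfaces lie in $\RP^3\times I$, and the lower bounds come from representations of link groups in the quaternion and binary tetrahedral groups.
\end{abstract}

\maketitle

\section*{Introduction}
Given a classical knot or link, one can regard it as a virtual link and ask whether it becomes any simpler. For the Seifert genus it does not: Boden, Gaudreau, Harper, Nicas and White show in \cite{BGHNW} that a Seifert surface in a thickened surface survives destabilization without gaining genus. The four-dimensional question, whether passing to the virtual category can lower the slice genus, was raised by Dye, Kaestner and Kauffman \cite{DKK}. Their extension of Rasmussen's invariant rules this out for positive knots, and Boden and Nagel \cite{BN} proved that a classical knot which is virtually slice is slice. The virtual slice genus was studied further in \cite{BCG}, but to our knowledge no example of a drop has been found, for knots or for links.

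We show that a drop does occur for links, and that it can be arbitrarily large. For every $k$, Theorem \ref{links} gives a classical link which virtually bounds disjoint annuli and whose slice Euler characteristic is at most $-k$, even in the locally flat category.

For knots we prove the corresponding statement about ribbon surfaces. Theorem \ref{knots} gives classical knots of virtual ribbon genus at most one and arbitrarily large ribbon genus. It follows that the equality of virtual and classical slice genus is incompatible with the genus version of the slice--ribbon conjecture, see Corollary \ref{dichotomy}. We do not determine which of the two fails, so the question of \cite{DKK} remains open for the slice genus of a knot.

The virtual surfaces come from links in $S^2\times I$ that are invariant under the antipodal map. Such a link double covers a link in $\RP^2\times I$, and the mapping cylinder of the covering is a virtual cobordism. This adapts the twisted interval bundle that Kawauchi \cite{Kaw} used to show that strongly negative amphichiral knots are rationally slice.

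The group of a virtual knot is obtained from its complement in a thickened surface by collapsing one boundary component \cite[\S7]{BGHNW}. The same construction makes sense in $\RP^2\times I$, where the other boundary component contributes an element of order at most two. We show that a representation in a finite subgroup of $SU(2)$ that detects this element extends over no surface exterior in $B^4$. We then use signatures of satellites to force every simple surface in $B^4$ to carry such a representation. Related ideas appear in the work of Park and Powell \cite{PP}, who obtain a ribbon obstruction from a class in the third homology of a group, and of Cha \cite{Cha}, who uses torsion invariants of iterated $2$-covers to obstruct link concordance. Satellites with mirror image companions were used by Miller \cite{Miller} to produce amphichiral knots of large slice genus.

\section{Classical and virtual slice surfaces}\label{sec1}
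In this section, we define the invariants being compared and record some facts about surface exteriors. Links and surfaces are oriented, a surface bounded by a link is compact with no closed components, and $I=[-1,1]$.

\begin{definition}
Let $L\subset\Sigma\times I$ be a link in a thickened surface. A \emph{virtual slice surface} for $L$ is a smooth, properly embedded surface $F\subset W\times I$ with $\partial F=L$, where $W$ is a compact oriented $3$-manifold with $\partial W=\Sigma$. It is \emph{ribbon} if some Morse function on $W$, constant and maximal along $\partial W$, pulls back to a function on $F$ with no interior local maxima.
\end{definition}

Level sets of a Morse function translate this into the diagrammatic notion of cobordism, built from virtual isotopies, births, deaths and saddles \cite{CKS,Turaev,BN}. A ribbon surface removes $L$ without using births.

We write $\chi_v(L)$ for the largest Euler characteristic of a virtual slice surface. For a knot $K$, we write $g_v(K)$ and $g_{vr}(K)$ for the least genus of a virtual slice surface and of a virtual ribbon surface. A classical link lies in $S^2\times I\subset S^3$, and taking $W=B^3$ recovers surfaces in $B^4$. The usual slice Euler characteristic, slice genus and ribbon genus therefore satisfy
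$$\chi_4(L)\le\chi_v(L),\qquad g_v(K)\le g_4(K),\qquad g_{vr}(K)\le g_r(K).$$

Let $E_L$ be the exterior of a classical link $L$ and set $G_L=\pi_1(E_L)$. A locally flat surface $F\subset B^4$ bounded by $L$ has a trivial normal bundle \cite[\S9.3]{FQ}, so its exterior $X_F$ has boundary $E_L\cup(F\times S^1)$. The Mayer--Vietoris sequence shows that $H_1(X_F)$ is free on one meridian for each component of $F$, and that $H_2(X_F)\cong H_1(F)$ is generated by tori $\gamma\times S^1$ with $\gamma\subset F$. Thus $\sign(X_F)=0$ and $\chi(X_F)=1-\chi(F)$. We call $F$ \emph{homotopy ribbon} if $G_L\to\pi_1(X_F)$ is onto. Ribbon surfaces in $B^4$ have this property.

\section{Symmetric links}\label{sec2}
In this section, we introduce symmetric links and the annuli they bound, and then we describe the group of the quotient link.

Let $\tau(p,r)=(-p,r)$. This is a free, orientation reversing involution of $S^2\times I$ with quotient $\RP^2\times I$. A \emph{symmetric link} is a classical link of the form $L=C\cup-\tau C$, where $C\subset S^2\times I$ is a link disjoint from $\tau C$ and the sign indicates reversed orientation. Since $\tau$ reverses the orientations of both $L$ and $S^2\times I$, it takes positive meridians to positive meridians. Let
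$$W_0=(S^2\times[-1,1])/(p,s)\sim(-p,-s).$$
This is $\RP^3$ with an open ball removed, and we identify $\partial W_0$ with $S^2\times\{1\}$.

\begin{proposition}\label{annuli}
A symmetric link $L$ bounds a virtual ribbon surface $A\subset W_0\times I$ consisting of disjoint annuli. If $L$ has two components and $K$ is a knot obtained by joining them with an oriented band, then $g_{vr}(K)\le1$.
\end{proposition}

\begin{proof}
Set $A=\{([p,s],r)\mid(p,r)\in C,\ s\in[-1,1]\}$. It is an embedded copy of $C\times[-1,1]$ because $C\cap\tau C=\emptyset$. Its boundary consists of $C$ at $s=1$ and $-\tau C$ at $s=-1$.

Consider the function $s^2+\delta\, u(s)g([p])$ on $W_0$, where $g$ is a generic Morse function on $\RP^2$ and $u$ is an even cutoff function equal to $1$ near $0$ and to $0$ near $\pm1$. For small $\delta>0$ it is Morse, and all its critical points on $A$ have $s=0$. There the second derivative in $s$ is positive, so none is a local maximum. Adding a saddle in a collar of the boundary gives a ribbon surface of genus one for $K$.
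\end{proof}

Let $\Pi_L$ be the fundamental group of $(S^2\times I\sm L)/\tau$, based on $\RP^2\times\{1\}$. The space $W_0\times I\sm A$ is an interval bundle over this quotient, so its fundamental group is also $\Pi_L$, and the inclusion of $S^2\times I\sm L$ identifies $G_L$ with a subgroup of index two. Let $a_\pm\in\Pi_L$ be the generator of $\pi_1(\RP^2\times\{\pm1\})$, where $a_-$ is defined up to conjugacy. Then
$$\Pi_L=G_L\rtimes\langle a_+\rangle,\qquad a_+^2=1.$$
We also write $\tau$ for the automorphism of $G_L$ given by conjugation by $a_+$. A $\tau$-invariant homomorphism on $G_L$ extends to $\Pi_L$ by $a_+\mapsto1$.

Our examples are built as follows. Start with a link, or a disk with bands, in a ball of $\RP^2\times I$ disjoint from the annulus $\RP^1\times I$. To add an \emph{essential clasp} between two strands or bands, push a thin finger of the first along an arc that crosses $\RP^1\times I$ once, and hook it around the second. Different clasps use disjoint arcs. The preimage in $S^2\times I$ consists of a copy of the original object and its disjoint image under $\tau$. A clasp between curves $\gamma$ and $\gamma'$ changes $\lk(\gamma,\tau\gamma')$ and $\lk(\gamma',\tau\gamma)$ by $\pm1$, and it changes no other linking number.

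\begin{lemma}\label{clasp}
For a symmetric link built in this way, $a_-$ is conjugate to the product of $a_+$ and one conjugate of $[\mu,\mu']^{\pm1}$ for each essential clasp. Here $\mu$ and $\mu'$ are meridians of the two strands or bands, based at a common point near the clasp.
\end{lemma}

\begin{proof}
Remove from $\RP^1\times I$ a small disk around each finger. What remains is a planar surface in the link complement, bounded by $a_+$, $a_-$ and one loop around each finger. Slide such a loop to the tip of its finger. There the meridians of the two sides of the finger are $\mu$ and the conjugate of $\mu^{-1}$ by $\mu'$, and the loop is their product.
\end{proof}

\section{An obstruction from finite subgroups of $SU(2)$}\label{sec3}
In this section, we prove the obstruction on which both main theorems rest.

\begin{proposition}\label{obstruction}
Let $L$ be a symmetric link, $\Gamma\subset SU(2)$ a finite subgroup, and $\phi\colon\Pi_L\to\Gamma$ a homomorphism with $\phi(a_+)=1$ and $\phi(a_-)=-1$. Suppose that no meridian is sent to $-1$. Then $\phi|_{G_L}$ does not extend over $\pi_1(X_F)$ for any locally flat surface $F\subset B^4$ bounded by $L$.
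\end{proposition}

\begin{proof}
Suppose it does. Write $B^4=B^3\times I$ and $\RP^3=W_0\cup B^3$. The surfaces $A$ and $F$ combine to give a closed oriented surface $\widehat F\subset\RP^3\times I$, and by van Kampen's theorem $\phi$ extends over its complement. Discard the components of $\widehat F$ whose meridians are sent to $1$. The remaining components $\widehat F_i$ have trivial normal bundles, since $H_2(\RP^3\times I)=0$. Their exterior is an oriented $4$-manifold over $\Gamma$ with boundary
$$(\RP^3\times\{1\})\ \sqcup\ (\RP^3\times\{-1\})\ \sqcup\ \bigsqcup\nolimits_i\widehat F_i\times S^1,$$
so the classes of these $3$-manifolds sum to zero in $H_3(\Gamma;\ZZ)$.

The first class is zero because $\phi(a_+)=1$. The group $\pi_1(\widehat F_i\times S^1)$ maps into the centralizer $Z\subset\Gamma$ of a non-central element of $SU(2)$, which is cyclic. Its class in $H_3(Z)$ is the Pontryagin product of $[\widehat F_i]\in H_2(Z)=0$ with the meridian, so it vanishes too.

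Hence the class of $\RP^3\times\{-1\}$ is zero. But $H_3(\Gamma)\cong\ZZ/|\Gamma|$ is generated by $[S^3/\Gamma]$, and the covering $S^3/\{\pm1\}\to S^3/\Gamma$ shows that this class is $|\Gamma|/2$ times the generator. This is a contradiction.
\end{proof}

\section{Symmetric infection}\label{sec4}
Proposition \ref{obstruction} applies only to $\tau$-invariant representations. In this section, we modify a symmetric link so that the representations extending over a simple surface are forced to respect $\tau$.

Let $L_0$ be a symmetric link, and let $q\colon G_{L_0}\to Q$ be a surjection onto a finite group with $\tau$-invariant kernel. Let $P\subset Q$ be a $\tau$-invariant normal $2$-subgroup. For each $v\in P$ choose an element of $q^{-1}(v)$ and a curve $\eta_v$ representing it. The projections of these curves are null-homotopic in $\RP^2\times I$. After crossing changes among them, made along arcs that miss the link, we may assume that they bound disjoint disks in $\RP^2\times I$.

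Given positive integers $k_v$, tie the strands passing through the disk for $\eta_v$ into a connected sum of $k_v$ right-handed trefoils, and lift to $S^2\times I$. We call the resulting symmetric link $L$ a \emph{symmetric infection} of $L_0$. Its exterior is obtained from $E_{L_0}$ by replacing a neighborhood of each $\eta_v$ with the exterior of this companion knot, and a neighborhood of $\tau\eta_v$ with the exterior of its mirror image.

Collapsing the companion exteriors back to solid tori gives a surjection $\kappa\colon\Pi_L\to\Pi_{L_0}$ preserving $a_\pm$ and meridians. Its kernel is normally generated by the commutator subgroups of the companion groups. A nilpotent quotient of a knot group is cyclic, so any homomorphism from $G_L$ to a nilpotent group factors through $\kappa$. The links $L$ and $L_0$ have the same linking numbers.

\begin{proposition}\label{rigid}
Given an integer $\beta$, the $k_v$ can be chosen so that the following holds. Let $F\subset B^4$ be a locally flat surface bounded by $L$ with $b_1(F)\le\beta$, and assume either that $Q$ is a $2$-group or that $F$ is homotopy ribbon. If $N\subset Q$ is a normal subgroup such that $G_L\to Q/N$ extends over $\pi_1(X_F)$, then $N\cap P$ is $\tau$-invariant.
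\end{proposition}

The proof uses the signature defect $\rho(Y,\psi)$ of a closed oriented $3$-manifold $Y$ with a homomorphism $\psi$ to a finite group $H$. We need two standard facts about it \cite[\S5]{COT}, \cite[Lemma 2.3]{CHL}, \cite[Lemma 8.7]{CO}.
\begin{enumerate}
\item[(i)] If $\psi$ extends over a compact oriented topological $4$-manifold $X$ bounded by $Y$, with associated $H$-cover $\widetilde X$, then $\rho(Y,\psi)=\sign(\widetilde X)/|H|-\sign(X)$.
\item[(ii)] Suppose $Y$ is obtained from $Y_0$ by infection along $\eta$ with companion $J$, and $\psi$ is pulled back from $\psi_0$ by the collapse. If $\psi_0(\eta)$ has order $d$, then, up to a sign fixed by conventions,
$$\rho(Y,\psi)-\rho(Y_0,\psi_0)=\frac1d\sum_{\zeta^d=1}\sigma_J(\zeta),$$
where $\sigma_J$ is the Levine--Tristram signature.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{rigid}]
Put $H=Q/N$, let $\psi$ be the extension, and write $X=X_F$ and $Y=\partial X$. We first bound $b_2(\widetilde X)$ independently of the $k_v$. If $H$ is a $2$-group, then $\FF_2[H]$ is filtered with $|H|$ trivial quotients, so
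$$b_2(\widetilde X)\le|H|\dim H_2(X;\FF_2)\le|H|\beta.$$
If $F$ is homotopy ribbon, then $b_1(\widetilde X)\le b_1(\widetilde E_L)$ and $b_3(\widetilde X)=b_1(\widetilde X,\partial\widetilde X)=0$. The companion exteriors lift to cyclic covers of $2$-power degree, which are rational homology circles, so $b_1(\widetilde E_L)=b_1(\widetilde E_{L_0})$. Counting Euler characteristics gives
$$b_2(\widetilde X)\le|H|(1+\beta)+b_1(\widetilde E_{L_0}).$$
In both cases (i) bounds $|\rho(Y,\psi)|$ in terms of $L_0$, $Q$ and $\beta$.

The manifold $Y$ is an infection of $Y_0=E_{L_0}\cup(F\times S^1)$, and $\psi$ is pulled back from some $\psi_0$ on $\pi_1(Y_0)$. Up to homeomorphism $Y_0$ is determined by the topological type of $F$, the partition of $L_0$ among its components, and the linking numbers. So only finitely many pairs $(Y_0,\psi_0)$ occur.

Let $r_d$ be the average of the signature of the trefoil over the $d$-th roots of unity, and let $d(v)$ be the order of $v$ in $H$. By (ii), there is a constant $c$ independent of the $k_v$ such that
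$$\Big|\sum_{v\in P}k_v\big(r_{d(v)}-r_{d(\tau v)}\big)\Big|\le c.$$
Each difference $r_{d(v)}-r_{d(\tau v)}$ is a multiple of $1/|P|$ of absolute value at most $2$. Order $P$ and choose $k_v>|P|\big(c+2\sum_{w<v}k_w\big)$. Then every difference must vanish, since otherwise the last nonzero term would be too large. Now $r_1=0$, while $r_d<0$ for every even $d$. Thus $v\in N$ if and only if $\tau v\in N$.
\end{proof}

\section{The slice Euler characteristic of links}\label{sec5}
In this section, we prove the main result for links. The representations we need take values in the quaternion group $Q_8$, and their existence follows from Stallings' exact sequence.

\begin{theorem}\label{links}
For every $k\ge1$ there is a classical link $L$ with $6k$ components that virtually bounds $3k$ disjoint annuli, but for which every locally flat surface $F\subset B^4$ with $\partial F=L$ has $\chi(F)\le-k$. In particular, $\chi_v(L)-\chi_4(L)\ge k$.
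\end{theorem}

\begin{proof}
A \emph{block} consists of a Hopf link $C_1\cup C_2$ and a split unknot $C_3$, with one essential clasp added between $C_1$ and $C_2$. Let $L_0$ be the symmetric link obtained from $k$ separate blocks. Within a block, write $L_i=C_i\cup-\tau C_i$ and call it a \emph{pair}. Then $\lk(C_1,L_2)$ and $\lk(C_2,L_1)$ are even, and the components of $L_3$ have linking number zero with all others.

Let $Q=P$ be the largest quotient of $G_{L_0}$ that is nilpotent of class at most two and has exponent dividing $8$. This is a finite $2$-group. Let $L$ be the link given by Proposition \ref{rigid} with $\beta=7k$. It bounds $3k$ virtual annuli by Proposition \ref{annuli}. Suppose that it bounds $F\subset B^4$ with $\chi(F)>-k$, so that $b_1(F)<7k$.

\smallskip\noindent\emph{Step 1: finding three annuli.}
Apply Proposition \ref{rigid} to the mod $2$ linking number with one component of $F$. It shows that the boundary of this component is $\tau$-invariant, and so is a union of $p\ge1$ pairs. The component is then either an annulus or has Euler characteristic at most $-p$. Hence fewer than $k$ pairs lie on components other than annuli, and for some block the pairs $L_1,L_2,L_3$ bound three annuli of $F$. Call their union $F'$.

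\smallskip\noindent\emph{Step 2: a nilpotent quotient.}
The group $H_1(X_{F'})$ is free on meridians $m_1,m_2,m_3$, and $H_2(X_{F'})$ is generated by the tori around $C_1,C_2,C_3$. By the linking numbers above, these tori map to even multiples of $m_1\wedge m_2$ in $\Lambda^2H_1(X_{F'})$. The cokernel of $H_2\to\Lambda^2H_1$ is the second lower central quotient of the fundamental group \cite{Stallings}. So $\pi_1(X_{F'})$, and hence $\pi_1(X_F)$, maps onto the class two nilpotent group $H$ generated by $m_1,m_2,m_3$ subject to
$$c_{12}^2=c_{13}^4=c_{23}^4=1,\qquad m_1^8=m_2^8=m_3^8=1,$$
where $c_{ij}=[m_i,m_j]$. This group has exponent $8$ and abelianization $(\ZZ/8)^3$, and its commutator subgroup is $H'\cong\ZZ/2\times\ZZ/4\times\ZZ/4$ with basis $c_{12},c_{13},c_{23}$. The restriction $G_L\to H$ is onto and factors through $Q$.

\smallskip\noindent\emph{Step 3: the action of $\tau$.}
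Apply Proposition \ref{rigid} to $H$ and to each of its quotients. It shows that $\tau$ induces an automorphism of $H$, of order at most two, which preserves every normal subgroup. This automorphism is trivial on $H/H'$, since the meridians of $C_i$ and $-\tau C_i$ are homologous in $X_{F'}$. So $\tau(x)=x\,\delta(x)$ for a homomorphism $\delta\colon H\to H'$ with $\delta(x)^2=1$. If $x$ has order $8$ in $H/H'$, then its normal closure meets $H'$ in $[x,H]$, and therefore $\delta(x)\in[x,H]$. In particular,
$$\delta(m_1)\in\langle c_{12},c_{13}\rangle,\qquad\delta(m_2)\in\langle c_{12},c_{23}\rangle,\qquad\delta(m_3)\in\langle c_{13}^2,c_{23}^2\rangle.$$
In any element of $[m_1m_3,H]$, the exponents of $c_{12}$ and $c_{23}$ have the same parity. In $\delta(m_1m_3)=\delta(m_1)\delta(m_3)$ the exponent of $c_{23}$ is even, so $\delta(m_1)\in\langle c_{13}\rangle$. The same argument with $m_2m_3$ gives $\delta(m_2)\in\langle c_{23}\rangle$.

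\smallskip\noindent\emph{Step 4: the contradiction.}
Define $H\to Q_8$ by $m_1\mapsto\mathbf i$, $m_2\mapsto\mathbf j$ and $m_3\mapsto1$. It kills $c_{13}$ and $c_{23}$, and so it kills the image of $\delta$. The composite $G_L\to Q_8$ is thus $\tau$-invariant, and it extends to $\phi\colon\Pi_L\to Q_8$ with $\phi(a_+)=1$. This map factors through $\Pi_{L_0}$, where Lemma \ref{clasp} applies. The clasp of our block contributes $[\pm\mathbf i,\pm\mathbf j]=-1$ and the other clasps contribute $1$, so $\phi(a_-)=-1$. No meridian is sent to $-1$, and $\phi|_{G_L}$ extends over $X_F$ by construction. This contradicts Proposition \ref{obstruction}.
\end{proof}

\section{Alexander modules and tetrahedral representations}\label{sec6}
The exterior of a connected surface has no nonabelian nilpotent quotients, so the last argument says nothing about knots. In this section, we construct symmetric boundary links with many representations in the binary tetrahedral group $T^*$, which will take the place of $Q_8$.

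Set $R=\FF_2[t^{\pm1}]$, $f=t^2+t+1$ and $\cR=R/(f^2)$. We identify $R/(f)$ with $\FF_4$ and write $\omega$ for the image of $t$. Homology with coefficients in $R$ or $\cR$ is twisted by the total linking number.

Let $n$ be a positive multiple of $3$, and let $b$ be the block sum of $n/3$ copies of
$$\begin{bmatrix}0&1&0\\1&0&1\\0&1&1\end{bmatrix}.$$
Modulo $2$ this block has characteristic polynomial $\lambda^3+\lambda^2+1$. So $b$ is invertible over $\FF_2$ and has no eigenvector over $\FF_4$. Define $2n\times2n$ matrices
$$U=\begin{bmatrix}\mathbf1&\mathbf1\\0&\mathbf1\end{bmatrix},\qquad B=\begin{bmatrix}0&b\\b&0\end{bmatrix},\qquad V=U+B.$$
Since $V-V^T$ is the standard symplectic matrix, $V$ is the Seifert matrix of a disk with $2n$ bands. Add an essential clasp between bands $i$ and $j$ whenever $i<j$ and $B_{ij}=1$. Lifting gives disjoint surfaces $S$ and $\tau S$, and we set $L_0=\partial S\cup-\tau\partial S$.

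Let $Z$ be the complement of $S\cup\tau S$. Write the meridians of the bands of $S$ as two column vectors $e=(e_1,\dots,e_n)$ and $e'=(e_1',\dots,e_n')$. These curves and their images under $\tau$ form a basis of $H_1(Z;\FF_2)$. They generate a $\tau$-invariant submodule $M\subset H_1(E_{L_0};R)$.

\begin{lemma}\label{module}
We have $H_1(E_{L_0};R)\cong M\oplus R$. The module $M$ is free over $\cR$ with basis $e_1,\dots,e_n$, and $(1+\tau)M\subset fM$. No $R$-linear surjection $M\to\cR$ has $\tau$-invariant kernel.
\end{lemma}

\begin{proof}
Use the Mayer--Vietoris sequence of the infinite cyclic cover, cut along the lifts of $S\cup\tau S$. The summand $R$ appears because this surface has two components. The involution $\tau$ preserves its positive side and commutes with $t$. Put $\nu=1+\tau$, so that $\nu^2=0$. Then $M$ is presented over $R[\tau]$ by
$$tV+V^T+(t+1)\tau B=tU+U^T+(t+1)\nu B.$$
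Over $R$ this becomes a block triangular matrix with two diagonal blocks $tU+U^T$, each of determinant $f^n$. Hence $\dim_{\FF_2}M=4n$, and $t+1$ acts invertibly on $M$. With $s=(t+1)^{-1}$, the relations read
\begin{equation}\label{relations}
e=(ts+\nu b)e',\qquad e'=(s+\nu b)e.
\end{equation}
Substitution gives $e=(ts^2+\nu b)e$. Since $1+ts^2=fs^2$, we obtain
\begin{equation}\label{tau}
\nu e=fs^2\,b^{-1}e.
\end{equation}
So $e_1,\dots,e_n$ generate $M$ over $R$, and $\nu^2=0$ gives $f^2M=0$. By dimension they form a basis over $\cR$.

Suppose $\theta\colon M\to\cR$ is onto with $\tau$-invariant kernel. Then $\theta\circ\nu=r\theta$ for some $r\in\cR$, and \eqref{tau} gives $fs^2b^{-1}\theta(e)=r\,\theta(e)$. The vector $\theta(e)$ is nonzero modulo $f$, so $f$ divides $r$. Cancelling $f$ shows that $\theta(e)$ reduces to an eigenvector of $b$ over $\FF_4$, which is impossible.
\end{proof}

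Recall that $T^*/\{\pm1\}=A_4=\FF_4\rtimes\ZZ/3$, and that the preimage of $\FF_4$ in $T^*$ is $Q_8$. The commutator of lifts of $x,x'\in\FF_4$ is $(-1)^{x\bar x'+\bar xx'}$.

\begin{lemma}\label{lift}
Let $X$ be the exterior of a classical link, or of a locally flat surface in $B^4$ bounded by one. A homomorphism $\pi_1(X)\to A_4$ sending all meridians to elements of order $3$ has a unique lift to $T^*$ with the same property.
\end{lemma}

\begin{proof}
Since $H_1(X)$ is free, the obstruction to lifting lies in $\Hom(H_2(X),\ZZ/2)$. The group $H_2(X)$ is generated by tori containing a meridian. The fundamental group of such a torus maps into the centralizer of an element of order $3$, which is $\ZZ/3$, so the obstruction vanishes. The lifts form a torsor under $\Hom(H_1(X),\{\pm1\})$, and $H_1(X)$ has a basis of meridians. Exactly one of the two lifts of an element of order $3$ has order $3$, which gives the claim.
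\end{proof}

Fix a meridian $m$ dual to $S$. An element of $\Hom_R(H_1(X;R),\FF_4)$ defines a homomorphism $\pi_1(X)\to A_4$ sending $m$ to the generator of $\ZZ/3$, and we identify the two. For $X=E_{L_0}$, Lemma \ref{module} shows that this space has dimension $n+1$ over $\FF_4$. For $y\in\FF_4^n$, set
$$h(y)=\sum_{k,l}b_{kl}\,y_k\bar y_l\in\FF_2.$$

\begin{lemma}\label{reps}
For each $y\in\FF_4^n$ there is a homomorphism $\phi_y\colon\Pi_{L_0}\to T^*$ which sends meridians to elements of order $3$ and satisfies
$$\phi_y(a_+)=1,\qquad\phi_y(a_-)=(-1)^{h(y)}.$$
Restricting $\phi_y$ to $G_{L_0}$ and projecting to $A_4$ defines an injective linear map $\FF_4^n\to\Hom_R(H_1(E_{L_0};R),\FF_4)$.
\end{lemma}

\begin{proof}
Let $x\colon M\to\FF_4$ be the $R$-linear map with $x(e_k)=y_k$. It is $\tau$-invariant by Lemma \ref{module}, and \eqref{relations} gives $x(e'_k)=\omega y_k$. It therefore defines a homomorphism $\pi_1(Z/\tau)=\pi_1(Z)\rtimes\langle a_+\rangle\to\FF_4$ with $a_+\mapsto0$. The group $\Pi_{L_0}$ is obtained from $\pi_1(Z/\tau)$ by adjoining $m$, with relations saying that $m$ conjugates one push-off of each loop in $S$ to the other. Because $x$ is $R$-linear, we get a homomorphism $\Pi_{L_0}\to A_4$. It depends linearly on $y$ and restricts to $x$ on $M$, which proves the last assertion.

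Its restriction to $G_{L_0}$ is $\tau$-invariant. By uniqueness, so is the lift given by Lemma \ref{lift}, and we extend this lift by $a_+\mapsto1$ to obtain $\phi_y$. Let $x_1,\dots,x_{2n}$ be the values of $x$ on the band meridians. By Lemma \ref{clasp}, $\phi_y(a_-)$ is $-1$ raised to the power
$$\sum_{i<j}B_{ij}(x_i\bar x_j+\bar x_ix_j)=\sum_{k,l}b_{kl}\,(\omega+\bar\omega)\,y_k\bar y_l=h(y).\qedhere$$
\end{proof}

\section{The ribbon genus of knots}\label{sec7}
In this section, we infect the links of Section \ref{sec6} and deduce the main result for knots.

\begin{proposition}\label{ribbonlink}
For each positive multiple $n$ of $3$, there is a two-component symmetric link $L$ such that every connected, locally flat, homotopy ribbon surface $F\subset B^4$ bounded by $L$ has $b_1(F)\ge n/2-1$.
\end{proposition}

\begin{proof}
Let $P=H_1(E_{L_0};\cR)\cong M\oplus\cR$. Since $1+t+\dots+t^5=(t+1)f^2$ vanishes in $\cR$, all elements of $P\rtimes\ZZ$ lying over $1\in\ZZ$ have the same sixth power, and it is central. So $Q=P\rtimes\ZZ/6$ is a quotient of $G_{L_0}$ with $\tau$-invariant kernel. Choose the curves $\eta_v$ to have total linking number zero with $L_0$, and let $L$ be given by Proposition \ref{rigid} with $\beta=n$. The collapse then induces an isomorphism $H_1(E_L;R)\cong H_1(E_{L_0};R)$.

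Suppose that $F$ is as in the statement, but that $\ell=b_1(F)<n/2-1$. Write $X=X_F$ and $D=H_1(X;\cR)$. The map $P\to D$ is onto because $F$ is homotopy ribbon.

\smallskip\noindent\emph{Step 1: $D$ is large.}
In this step, homology has coefficients in $\cR$ and dimensions are over $\FF_2$. The local system $\cR$ is self-dual of dimension $4$, and $t-1$ is a unit in it. Hence $H_0(X)=0$, and $F\times S^1$ and its boundary tori are acyclic. So $H_1(\partial X)\cong P$ has dimension $4n+4$.

Surjectivity on fundamental groups gives $H_1(X,\partial X)=0$, and so $H_3(X)=0$ by duality. Since $\chi(X)=\ell$, it follows that
$$\dim H_2(X,\partial X)=\dim H_2(X)=\dim D+4\ell.$$
The exact sequence $H_2(X,\partial X)\to H_1(\partial X)\to D\to0$ now yields
$$\dim D\ge2n+2-2\ell.$$

\smallskip\noindent\emph{Step 2: the image of $M$ in $D$ is killed by $f$.}
If not, then this image has a quotient isomorphic to $\cR$. This gives a surjection $M\to\cR$ whose kernel $N_0$ contains $\ker(M\to D)$. Set $N=N_0+\ker(P\to D)$. The map $G_L\to Q/N$ extends over $\pi_1(X)$, so $N$ is $\tau$-invariant by Proposition \ref{rigid}. Then $N_0=N\cap M$ is $\tau$-invariant as well, contrary to Lemma \ref{module}.

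\smallskip\noindent\emph{Step 3: choosing a representation.}
By Step 2, $fD$ is the image of $f\cR$, which has dimension $2$ over $\FF_2$. By Step 1, the space $\Hom_R(D,\FF_4)$ therefore has dimension at least $n-\ell$ over $\FF_4$. It embeds in the $(n+1)$-dimensional space $\Hom_R(H_1(E_L;R),\FF_4)$. So it meets the $n$-dimensional subspace of Lemma \ref{reps} in dimension at least $n-\ell-1$, which exceeds $n/2$.

The function $h$ comes from a nondegenerate Hermitian form on $\FF_4^n$. A subspace on which $h$ vanishes is totally isotropic, as one sees by evaluating $h$ on $y+y'$ and $y+\omega y'$, so it has dimension at most $n/2$. Hence there is a $y$ with $h(y)=1$ for which the corresponding homomorphism $G_L\to A_4$ extends over $X$.

Lift this extension to $T^*$ using Lemma \ref{lift}. By uniqueness, the lift agrees on $G_L$ with $\phi_y\circ\kappa$. That homomorphism sends $a_+$ to $1$, $a_-$ to $-1$ and meridians to elements of order $3$, which contradicts Proposition \ref{obstruction}.
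\end{proof}

\begin{theorem}\label{knots}
For every $k\ge1$ there is a classical knot $K$ with $g_{vr}(K)\le1$ such that every locally flat homotopy ribbon surface for $K$ in $B^4$ has genus at least $k$. In particular, $g_r(K)\ge k$.
\end{theorem}

\begin{proof}
Take $L$ as in Proposition \ref{ribbonlink} with $n\ge4k+4$, and let $K$ be obtained by joining its components with any oriented band. Then $g_{vr}(K)\le1$ by Proposition \ref{annuli}.

Suppose $K$ bounds a homotopy ribbon surface of genus $g$. Attaching the saddle cobordism from $K$ to $L$ gives a connected surface $F$ bounded by $L$ with $b_1(F)=2g+1$. The group of the exterior of a saddle cobordism is a quotient of the group of either end, so van Kampen's theorem shows that $F$ is homotopy ribbon. Hence $2g+1\ge n/2-1$, and $g\ge k$.
\end{proof}

\begin{corollary}\label{dichotomy}
At least one of the differences $g_4(K)-g_v(K)$ and $g_r(K)-g_4(K)$ is unbounded on classical knots. In particular, the equalities $g_v=g_4$ and $g_4=g_r$ cannot both hold for all classical knots.
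\end{corollary}

\begin{proof}
For the knot of Theorem \ref{knots}, the sum of the two differences is $g_r(K)-g_v(K)\ge k-1$.
\end{proof}

\noindent
{\bf Concluding remarks.} The choice of $W_0$ matters. If a $3$-manifold $W$ with boundary $S^2$ embeds in $S^4$, then so does $W\times I$, and a virtual slice surface in $W\times I$ lies in the complement of a $4$-ball with the link in its boundary. Such a $W$ gives nothing new. The manifold $W_0$ does not embed in $S^4$ by a theorem of Epstein \cite{Epstein}, and Theorem \ref{links} can be viewed as a strengthening of that fact.

The main use of the ribbon hypothesis in Theorem \ref{knots} is to extend representations in $A_4$ over the surface exterior. For an arbitrary surface, the image of the Alexander module of the boundary could consist of multiples of $f$, and then none of the representations in Lemma \ref{reps} with $y\ne0$ would extend. Stallings' sequence excludes the analogous behavior in Section \ref{sec5}, but we know of no substitute for connected surfaces. Determining the slice genus of the knots in Theorem \ref{knots} would decide between the two alternatives in Corollary \ref{dichotomy}.

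\end{document}
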